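# Minimal Chemical Formats for Nonlinear Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every polynomial system with a trapping ball is reproduced exactly, on a globally attracting invariant manifold, by a reversible, mass-conserving, bimolecular mechanism without catalytic steps. Arbitrary polynomial systems are reproduced up to a change of time. If an arbitrarily small error in the vector field is allowed, the mechanism can also be given deficiency one, the least possible value, and rate constants arbitrarily close to detailed balance.

Key words: nonlinear dynamical systems, mass action kinetics, reversible reactions, deficiency, invariant manifolds

PACS numbers: 02.30, 05.45, 82.20, 82.40

---

The solutions of a dynamical system

$$\dot x=F(x),\qquad x\in\mathbb R^n, \tag{1}$$

can do anything from simple relaxation to chaotic motion [1]. It is therefore natural to ask how narrow a class of equations can be and still contain all such behaviour. Kerner [2] reduced the systems (1) met in applications to systems

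$$\dot x=P(x) \tag{2}$$

with polynomial right-hand sides. Kowalski [3] reduced (2) further, to quadratic rate equations of chemical kinetics, by adjoining reciprocals $1/x_i$ and products of variables.

As noted in [3], that reduction restricts the initial data. It also produces autocatalytic mechanisms, to which results such as the deficiency zero theorem do not apply. Moreover, the mechanisms are irreversible and do not conserve mass, and the reciprocals blow up when a coordinate changes sign. In this letter we give an exact reduction to reversible, conservative mechanisms without catalytic steps, in which the copy of the original system attracts the other solutions. We then show that an approximate reduction is possible already at deficiency one, so that the deficiency zero theorem marks the boundary of universality.

We begin with the terminology [4]. A mechanism is a directed graph whose vertices $y$, the complexes, are nonnegative integer combinations of species. Its edges $y\to y'$, the steps, carry positive rate constants. The concentrations obey

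$$\dot c=\sum_{y\to y'}k_{y\to y'}\,(y'-y)\prod_j c_j^{y_j}. \tag{3}$$

A solution remains in its stoichiometric class, the nonnegative part of a translate of the span of the vectors $y'-y$. The dimension of this span is the rank. The deficiency is the number of complexes minus the number of connected components minus the rank. If a reversible mechanism has deficiency zero, or is detailed balanced, then a class contains at most one positive equilibrium and no positive periodic orbit [4,5].

We call a mechanism *elementary* if

- every step is reversible;
- every complex consists of one or two molecules;
- the species have positive masses that are conserved in every step;
- no species occurs on both sides of a step.

By a *trap* of (2) we mean a nonempty compact set $K$ defined by finitely many polynomial inequalities $q_j\ge0$, such that $P\cdot\nabla q_j>0$ at every point of $K$ where $q_j=0$. A solution starting in $K$ has all $q_j>0$ for $t>0$. The trap is *polyhedral* if the $q_j$ are affine.

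Suppose that $P$ points strictly into a ball, say $|x|\le R$. Then the inequalities $\omega_j\cdot x\le R$, for a sufficiently dense set of unit vectors $\omega_j$, define a polyhedral trap containing the ball, because the $j$th facet lies close to $R\omega_j$. More generally, a compact region $f\ge0$, with $f$ smooth and $P\cdot\nabla f>0$ on $f=0$, lies in a trap. To obtain one, approximate $f$ plus a small positive constant by a polynomial in the $C^1$ norm on a large ball, and add the inequality defining that ball.

Our first result is the following.

**(A)** *Let $K$ be a trap of (2) and let $\nu>0$. There exist an elementary mechanism with stoichiometric class $\Sigma=\{c\ge0,\ \sum c_j=1\}$, a polynomial map $\varphi:K\to\Sigma$, and a linear map $\Lambda$ with $\Lambda\varphi(x)=x$, such that $\varphi(x(t))$ solves (3) for every solution $x(t)$ of (2) in $K$. Every solution of (3) starting in a certain neighbourhood of $\varphi(K)$ in $\Sigma$ satisfies*

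$$c(t)=\varphi(x(t))+O(e^{-\nu t}),\qquad t\to\infty, \tag{4}$$

*for some solution $x(t)$ of (2) lying in $K$ for large $t$. If $K$ is polyhedral, (4) holds for all solutions in $\Sigma$.*

To prove this, we first transfer (2) to a simplex $\Delta=\{g\in\mathbb R^m:\ g_j\ge0,\ \sum g_j=1\}$. Append to the $q_j$ the functions $x_i+R$, and then $R'$ minus the sum of all the preceding functions. Take $R$ and $R'$ so large that the appended functions are positive on $K$. Dividing the whole list by $R'$ gives a polynomial map $\psi=(\psi_1,\dots,\psi_m)$ with $\sum\psi_j=1$, and $\psi(x)\in\Delta$ exactly when $x\in K$. For a polyhedral trap, $\psi$ is affine.

The list contains the functions $(x_i+R)/R'$, so there is a linear map $\pi$ with $\pi\psi(x)=x$. Increasing $\nu$ if necessary, we assume that it exceeds a Lipschitz constant $L$ of $P$ on a ball containing $\pi(\Delta)$ in its interior. Fix $\bar x\in K$ with all $\psi_j(\bar x)>0$. For $g\in\Delta$ put $x=\pi g$, $\xi=g-\psi(x)$, and

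$$V(g)=\psi'(x)P(x)-2\nu\xi+M|\xi|^2\bigl(\psi(\bar x)-g\bigr). \tag{5}$$

Then $\sum V_j=0$. Since $\pi\psi'=I$ and $\pi\xi=0$, the system $\dot g=V(g)$ reads

$$\begin{aligned}
\dot x&=P(x)+M|\xi|^2(\bar x-x),\\
\dot\xi&=-(2\nu+M|\xi|^2)\,\xi+M|\xi|^2\bigl[\psi(\bar x)-\psi(x)-\psi'(x)(\bar x-x)\bigr].
\end{aligned} \tag{6}$$

Thus the set $\xi=0$ is invariant and carries the system (2). The square bracket vanishes when $\psi$ is affine.

Consider the face $g_j=0$ of $\Delta$. At its points with $\xi=0$ we have $x\in K$ and $\psi_j(x)=0$, so $V_j=P\cdot\nabla\psi_j>0$. At its other points the last term of (5) contributes $M|\xi|^2\psi_j(\bar x)>0$. By compactness, $V_j>0$ on the whole face if $M$ is large. Consequently, for a large $\lambda>2\nu$, all the polynomials $g_j+V_j/\lambda$ are positive on $\Delta$.

For a word $w=w_1\dots w_d$ in the letters $1,\dots,m$, write $|w|=d$ and $g^w=g_{w_1}\cdots g_{w_d}$. By Pólya's theorem [6], a polynomial positive on $\Delta$ coincides there, for every large $d$, with a form $\sum_{|w|=d}a(w)g^w$ in which all $a(w)>0$. The coefficients are unique if taken symmetric in the letters. Hence, on $\Delta$,

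$$g_j+\frac{V_j(g)}{\lambda}=\sum_{|w|=d}h_j(w)\,g^w,\qquad h_j(w)>0,\qquad \sum_jh_j(w)=1. \tag{7}$$

The last equality follows from uniqueness, because $\sum_w g^w=1$.

We can now write down the mechanism. It has three species $A_u^1,A_u^2,A_u^3$ for each word $u$ of length $d$. Let $u[k,j]$ be the word $u$ with its $k$th letter replaced by $j$. The steps are

$$A_u^\alpha+A_w^\beta\ \longrightarrow\ A_{u[k,j]}^{\alpha'}+A_w^{\beta'},\qquad j\ne u_k,\quad\{\alpha',\beta'\}\cap\{\alpha,\beta\}=\emptyset, \tag{8}$$

$$A_u^\alpha\ \longrightarrow\ A_u^\beta,\qquad\alpha\neq\beta. \tag{9}$$

The rate constant of (8) is $\lambda h_j(w)$ divided by the number of admissible pairs $(\alpha',\beta')$, which is four if $\alpha=\beta$ and one otherwise. Coinciding steps are merged by adding their constants. The steps (9) share a constant $\kappa$.

The reverse of a step (8) is again of the form (8), and the upper labels keep the reactants distinct from the products. The number of molecules is conserved. The mechanism is therefore elementary. Any two words are connected by changes of single letters, so $\Sigma$ is a stoichiometric class.

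Put $p_u=\sum_\alpha c_u^\alpha$ and $\zeta_u^\alpha=c_u^\alpha-p_u/3$. The steps (9) contribute $-3\kappa\zeta$ to $\dot\zeta$. The contribution of (8) is a polynomial independent of $\kappa$. It vanishes for $\zeta=0$ by symmetry in the upper labels, so on $\Sigma$ it is at most a constant times $|\zeta|$. For large $\kappa$ we obtain

$$|\zeta(t)|\le e^{-\nu t}|\zeta(0)|. \tag{10}$$

On $\Sigma$ the sums $p_u$ satisfy the closed system

$$\dot p_u=\lambda\sum_{k=1}^d\Bigl(H_{u_k}\sum_jp_{u[k,j]}-p_u\Bigr),\qquad H_j=\sum_wh_j(w)p_w. \tag{11}$$

Let $g_j=\sum_{u_1=j}p_u$. Summation in (11) gives $\dot g=\lambda(H-g)$. Along a given solution, regard $H(t)$ as a known function. Then (11) is linear, and by the product rule the vector $g^{\otimes d}=(g^u)_u$ solves it too.

This linear system describes a Markov chain in which each letter is redrawn from the distribution $H(t)$, independently and at rate $\lambda$. Once every letter has been redrawn, the initial word has no influence. The probability that this has not happened by time $t$ is at most $de^{-\lambda t}$. Therefore

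$$\|p(t)-g(t)^{\otimes d}\|_1\le d\,e^{-\lambda t}\,\|p(0)-g(0)^{\otimes d}\|_1, \tag{12}$$

while (7) gives

$$\dot g=V(g)+f(t),\qquad |f|\le\lambda\|p-g^{\otimes d}\|_1. \tag{13}$$

Define $\varphi(x)_u^\alpha=\psi(x)^u/3$ and $\Lambda c=\pi g$. If $c(0)\in\varphi(K)$, then $\zeta$, $p-g^{\otimes d}$ and $\xi$ vanish for all $t$ by (10), (12), (13) and (6). This proves the exactness asserted in (A).

For a general solution, (6) and (13) yield

$$\frac{d}{dt}|\xi|\le-2\nu|\xi|+L_1|\xi|^2+L_2|f|,$$

where $L_1,L_2$ are constants and $L_1=0$ for a polyhedral trap. If $L_1=0$, then $\xi=O(e^{-\nu t})$ for all initial data. Otherwise the same holds for data close to $\varphi(K)$, since $|\xi|$ then stays below $\nu/L_1$. In both cases $\dot x=P(x)+a(t)$ with $a=O(e^{-\nu t})$.

The function $x+v$ solves (2) provided that

$$v(t)=\int_t^\infty\bigl[a+P(x)-P(x+v)\bigr]\,dt'.$$

Use the norm $\|v\|=\sup_{t\ge t_0}e^{\nu t}|v(t)|$ with $t_0$ large. On the ball $\|v\|\le\|a\|/(\nu-L)$ the right-hand side is a contraction with constant $L/\nu$, so there is a solution $v=O(e^{-\nu t})$. Since $\psi(x)=g-\xi$, the distance from $x+v$ to $K$ tends to zero. Near $K$, each $q_j$ that is close to zero increases at a rate bounded away from zero, so $x+v$ enters $K$ and stays there. Together with (10) and (12), this gives (4) and completes the proof of (A).

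A system (2) with no trap is handled by Poincaré's compactification. Let $P$ have degree at most $D\ge1$. For $y=(y_0,\dots,y_n)$ put $\tilde P(y)=\bigl(0,\ y_0^DP(y_1/y_0,\dots,y_n/y_0)\bigr)$, and consider

$$\dot y=\tilde P-(y\cdot\tilde P)\,y+N(1-|y|^2)\,y. \tag{14}$$

Here $y\cdot\dot y=(1-|y|^2)(y\cdot\tilde P+N|y|^2)$. For large $N$ the field points into the ball $|y|\le2$, so (A) applies. The hemisphere $|y|=1$, $y_0>0$ is invariant. The ratios $x_i=y_i/y_0$ map it diffeomorphically onto $\mathbb R^n$ and satisfy $\dot x=y_0^{D-1}P(x)$.

It follows that *the whole phase portrait of any polynomial system, with initial data of any sign, occurs exactly in an elementary mechanism, up to a change of time*. The original variables are then ratios of linear functions of the concentrations. Some such concession is unavoidable for unbounded solutions, because the concentrations in a conservative mechanism are bounded.

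Let us compare (A) with earlier reductions. Those of Korzukhin [7] and Wilhelm [8] give bimolecular mechanisms but are asymptotic. The map of Samardzija et al. [9] and Plesa's quasi-chemical map [10] alter the vector field. So does the usual way of obtaining reversibility, which is to add slow reverse steps (see [11]). Writing each variable as a difference of two concentrations [12] is exact, but uses irreversible catalytic steps.

The closest construction is that of Huang and Huls [13], who, building on [14], convert bounded polynomial initial value problems into conservative bimolecular ones with prescribed initial data. Homogenization on a simplex and the use of products as species both appear there. Damping terms that vanish on the embedded manifold were used by Cai and Pogudin [15] to preserve the stability of equilibria. What (A) adds is exactness together with reversibility, the absence of catalytic steps, and the global estimate (4).

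The mechanism (8), (9) has a large deficiency. We next show that an arbitrarily small loss of accuracy allows the deficiency to be lowered to one.

**(B)** *Let $F$ be a smooth vector field on the closed unit ball $B\subset\mathbb R^n$, pointing strictly inwards on the boundary. Let $r\ge1$ be an integer, and let $\eta>0$ and $0<b<1$. There exist an elementary mechanism of deficiency one, a stoichiometric class, and a forward invariant manifold $\mathcal M$ in this class with the following properties.*

1. *A linear map takes $\mathcal M$ diffeomorphically onto $B$. It takes the rate equations on $\mathcal M$ to $\dot x=\tilde F(x)$, where $\|\tilde F-F\|_{C^r}<\eta$.*
2. *Every solution in the class converges exponentially to a solution on $\mathcal M$.*
3. *The mechanism becomes detailed balanced when one rate constant is multiplied by $b^{n+1}$.*

A smooth field given near any compact set meets this hypothesis after a rescaling and a modification outside that set.

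The mechanism is a single cycle of substrates $S_0,\dots,S_n$, with indices taken modulo $n+1$. Each conversion is carried out by an enzyme which the substrates can inhibit:

$$E_i+S_i\ \underset{1}{\overset{2}{\rightleftharpoons}}\ C_i\ \underset{2b}{\overset{1}{\rightleftharpoons}}\ E_i+S_{i+1}, \tag{15}$$

$$E_{i,w}+S_j\ \underset{1}{\overset{k_{i,wj}}{\rightleftharpoons}}\ E_{i,wj},\qquad 0\le|w|<d. \tag{16}$$

Here $w$ is a word in the letters $0,\dots,n$, and $E_{i,w}=E_i$ for the empty word. We set $k_{i,w}=1$ for $|w|<d$. The number $d$ and the constants with $|w|=d$ will be chosen below. The mechanism is elementary, with masses $1$, $2$ and $1+|w|$ for $S_j$, $C_i$ and $E_{i,w}$.

To find the deficiency, note that each complex $E_{i,wj}$ is an end vertex of the graph. Deleting these vertices leaves isolated vertices and the disjoint paths (15). The graph is thus a forest, and the deficiency equals the number of reversible pairs minus the rank.

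Consider a linear relation among the reaction vectors, one vector for each pair. A species $E_{i,w}$ with $|w|=d$ occurs in only one pair, so that pair has coefficient zero. Descending induction on $|w|$ eliminates all the pairs (16). The species $C_i$ and $S_i$ then force all the pairs (15) to have equal coefficients, and their sum does vanish. There is exactly one relation up to a factor, so the deficiency is one.

Detailed balance holds precisely when the product of the equilibrium constants along this relation is $1$. In (15) the product is $b^{-(n+1)}$, which proves property 3.

Choose the class in which the total amount of substrate is $1$ and the total amount of each enzyme is $\varepsilon T$. Write the concentrations of the enzyme forms as $\varepsilon z$ and those of the free substrates as $s$. Divide all rate constants by $\varepsilon$. Let $g_j$ be the total amount of $S_j$, free or bound, where $C_j$ counts as containing $S_j$. Then $g$ lies in the simplex $\Delta$ with $n+1$ vertices, and $s=g-\varepsilon Wz$ for a constant matrix $W$. The rate equations become

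$$\dot g_i=R_{i-1}-R_i,\qquad R_i=z(C_i)-2b\,s_{i+1}z(E_i),\qquad \varepsilon\dot z=\Gamma(s)z. \tag{17}$$

The matrix $\Gamma(s)$ has one block for each enzyme. Each block generates a Markov chain in which $E_i$ can be reached from every form by dissociations, whose rates do not depend on $s$. Hence, for every $g\in\Delta$, zero is a simple eigenvalue of each block of $\Gamma(g)$, and the other eigenvalues have negative real parts.

The stationary vector $z^*(g)$ with block sums $T$ satisfies

$$z^*(C_i)=(g_i+bg_{i+1})\,z^*(E_i),\qquad z^*(E_{i,w})=k_{i,w}\,g^w\,z^*(E_i).$$

Put $G_i=g_i-bg_{i+1}$. The monomials $g^w$ of any fixed length sum to $1$, so for $\varepsilon=0$ and $z=z^*(g)$ the fluxes are

$$R_i^*(g)=\frac{T\,G_i}{d+g_i+bg_{i+1}+\sum_{|w|=d}k_{i,w}\,g^w}. \tag{18}$$

Let $\theta_0,\dots,\theta_n$ be any polynomials positive on $\Delta$. By Pólya's theorem, $\theta_i=\sum_{|w|=d}a_i(w)g^w$ on $\Delta$, with all $a_i(w)>0$ and a common $d\ge1$. For large $T$ the constants

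$$k_{i,w}=Ta_i(w)-d-\delta_{w_1,i}-b\,\delta_{w_1,i+1},\qquad|w|=d, \tag{19}$$

are positive, and they give $R_i^*=G_i/\theta_i$.

We now choose the $\theta_i$. Let $\bar g$ be the centre of $\Delta$, and let $U$ be a linear isometry of $\mathbb R^n$ onto the space of vectors with zero coordinate sum. Introduce coordinates $x$ by

$$g-\bar g=v=\rho Ux.$$

Then $x=U^{\mathsf T}g/\rho$ is a linear function of the concentrations. At $\bar g$ every $G_i$ equals $\bar G=(1-b)/(n+1)>0$. Take $\rho>0$ so small that the ball $|x|\le2$ lies in the interior of $\Delta$ and all $G_i$ are positive on it.

Extend $F$ smoothly so that $x\cdot F<0$ for $1\le|x|<2$ and $F=0$ for $|x|\ge2$. Take a smooth function $\chi$ with values in $[0,1]$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge2$. The fluxes we aim at are

$$J_i=\bar G+\chi\,(G_i-\bar G)-\gamma\rho\sum_{j=0}^i(UF)_j,\qquad i=0,\dots,n, \tag{20}$$

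where $\gamma>0$ is so small that $J_i>0$ for $|x|\le2$. The system $\dot g_i=J_{i-1}-J_i$ is

$$\dot v_i=\chi\,(G_{i-1}-G_i)+\gamma\rho\,(UF)_i.$$

On $B$ it reduces to $\dot x=\gamma F(x)$. Using $G_i-\bar G=v_i-bv_{i+1}$ and summing by parts, we find

$$v\cdot\dot v=-\frac{1+b}{2}\,\chi\sum_i(v_{i+1}-v_i)^2+\gamma\rho^2\,x\cdot F(x). \tag{21}$$

This is negative wherever $|x|\ge1$. By compactness, it is negative and bounded away from zero on the part of $\Delta$ where $|x|\ge1-\sigma$, for some $\sigma>0$.

We have $J_i=G_i$ for $|x|\ge2$. Thus $G_i/J_i$, continued by $1$ outside the ball $|x|\le2$, is smooth and positive on $\Delta$. Take for $\theta_i$ a polynomial close to it in the $C^r$ norm. Then $R_i^*$ is as $C^r$-close to $J_i$ as we please. In particular, $v\cdot\dot v$ remains negative for $|x|\ge1-\sigma$ when $R_i^*$ replaces $J_i$.

All constants except $\varepsilon$ are now fixed. The deviation $\zeta=z-z^*(g)$ has zero block sums. On the space of such vectors $\Gamma(g)$ is stable, so the equation $\Gamma^{\mathsf T}X+X\Gamma=-I$ has a positive definite solution $X(g)$, smooth on $\Delta$. On the class, $z$ and $\dot g$ are bounded uniformly in $\varepsilon$. Hence $\varepsilon\dot\zeta=\Gamma(g)\zeta+O(\varepsilon)$, and

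$$\varepsilon\frac{d}{dt}\bigl(\zeta^{\mathsf T}X\zeta\bigr)\le-|\zeta|^2+L_3\,\varepsilon|\zeta|. \tag{22}$$

Every solution therefore eventually satisfies $|\zeta|\le L_4\varepsilon$, where $L_3$ and $L_4$ depend neither on the solution nor on $\varepsilon$. From then on $R_i=R_i^*(g)+O(\varepsilon)$. For small $\varepsilon$, the solution consequently enters the region $|x|\le1-\sigma$ and stays there, within $O(\varepsilon)$ of the graph of $z^*$.

Finally we use Fenichel's theorem [16]. It concerns a smooth slow–fast system with a graph of fast equilibria over a compact ball, along which all fast eigenvalues have negative real parts. For small $\varepsilon$ there is then a locally invariant graph, which tends to the given one in $C^r$ as $\varepsilon\to0$. Moreover, every solution that remains in a small fixed neighbourhood of the graph, over a smaller ball, converges exponentially to a solution on the invariant graph.

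Apply this to (17) over $|x|\le2$, and let $\mathcal M$ be the part of the invariant graph over $B$. For small $\varepsilon$ all concentrations on $\mathcal M$ are positive. The vector field on $\mathcal M$ is arbitrarily $C^r$-close to $\gamma F$, so $\mathcal M$ is forward invariant. Property 2 follows from the estimates above. Dividing all rate constants by $\gamma$ gives property 1 and completes the proof of (B).

Thus every phenomenon that survives small $C^r$ perturbations on a compact region occurs in an elementary mechanism of deficiency one. Examples are any finite number of stable limit cycles, horseshoes, and hyperbolic strange attractors. The result is sharp in three respects. By [4,5] it fails at deficiency zero, and it fails under exact detailed balance, although $b$ may be arbitrarily close to $1$. It also fails for monomolecular mechanisms, whose equations are linear.

The scaling in (17) is the classical Michaelis–Menten one. Feliu, Rendall and Wiuf [17] used it to obtain arbitrarily many stable equilibria in phosphorylation cycles, whose deficiency grows with their length. Erban and Kang [18] constructed mechanisms with arbitrarily many limit cycles, and Dack et al. [19] approximated general dynamics by means of fast species. Neither work bounds the deficiency. At deficiency one, Boros and Hofbauer obtained three limit cycles [20], and two in a reversible, conservative, bimolecular mechanism [21]. We know of no earlier universality result with bounded deficiency.

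*Example.* Take the Lorenz equations with their classical parameters,

$$\dot x_1=10(x_2-x_1),\qquad\dot x_2=28x_1-x_2-x_1x_3,\qquad\dot x_3=x_1x_2-\tfrac83x_3. \tag{23}$$

Put $u=x_3-38$. On the sphere $x_1^2+x_2^2+u^2=1600$, half the time derivative of the left-hand side is

$$-10x_1^2-x_2^2-\tfrac83u(u+38)\le-1600-\tfrac53u^2-\tfrac{304}{3}u<0.$$

Both (A) and (B) therefore apply, with global attraction. By contrast, the variable $1/x_2$ used in [3] is singular whenever $x_2$ changes sign.

If local attraction is enough, a small mechanism of deficiency one can be written out. Put $g_i=x_i+50$ for $i=1,2,3$, and $g_0=400-g_1-g_2-g_3$. These are positive on the trapping ball. Define

$$\begin{aligned}
Q_0&=11g_1+41g_2+g_1g_3, & Q_1&=g_1+51g_2+g_1g_3,\\
Q_2&=79g_1+50g_2+50g_3,\quad & Q_3&=29g_1+\tfrac{142}{3}g_3+g_1g_2,
\end{aligned}$$

and $(\tau_0,\tau_1,\tau_2,\tau_3)=(0,\,0,\,3850,\,3650/3)$. Substitution shows that (23) is the system

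$$\dot g_i=(Q_i-\tau_i)-(Q_{i-1}-\tau_{i-1}). \tag{24}$$

Consider the mechanism

$$\begin{gathered}
E_i+S_i\rightleftharpoons C_i\rightleftharpoons E_i+S_{i+1},\qquad i=0,1,2,3,\\
C_i+S_j\rightleftharpoons C_{ij},\qquad ij=01,\,02,\,11,\,12,\,21,\,22,\,23,\,31,\,33,\\
C_{01}+S_3\rightleftharpoons C_{013},\qquad C_{11}+S_3\rightleftharpoons C_{113},\qquad C_{31}+S_2\rightleftharpoons C_{312}.
\end{gathered} \tag{25}$$

It has 24 species, 36 complexes, 16 components and rank 19, so its deficiency is one. Give the step $E_i+S_i\to C_i$ the constant $\mu^{-2}$. Give $C_i+S_j\to C_{ij}$ the constant $\mu$ times the coefficient of the linear term $g_j$ in $Q_i$. Give the three bindings in the last line the constants $1/11$, $1$ and $1/29$, and let all other constants be $1$. Take the substrate total to be $400$ and the enzyme totals to be $\varepsilon(1+\mu\tau_i)$.

In the stationary state of the fast variables, $z^*(E_i)=O(\mu^2)$, and the inhibited forms of the $i$th enzyme add up to $\mu Q_i\,z^*(C_i)$. Hence

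$$R_i^*=\frac{1+\mu\tau_i}{1+\mu Q_i}+O(\mu^2)=1-\mu(Q_i-\tau_i)+O(\mu^2)$$

in the $C^r$ norm near the ball. Divide all constants by $\varepsilon\mu$, and take first $\mu$ and then $\varepsilon$ small. By (24) and Fenichel's theorem, (25) has an attracting three-dimensional invariant manifold on which the field is arbitrarily $C^r$-close to (23). Any given hyperbolic set of the Lorenz flow therefore persists in (25).

The same calculation works for any system (2) of degree at most $D$ on a bounded region. Choose $Q_0$ to contain all monomials in $g_1,\dots,g_n$ of degrees $1$ to $D$, with large coefficients. Then (24), with $\tau_0=0$, determines constants $\tau_i$ and polynomials $Q_i$ with positive coefficients and no constant term. Use one inhibited form for each monomial. For given $n$ and $D$, a single mechanism of deficiency one with $(n+1)\bigl[\binom{n+D}{n}+2\bigr]$ species then approximates all these systems.

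To sum up, reversibility, conservation of mass, bimolecularity and the absence of catalytic steps do not, even together, restrict the phase portraits that occur in chemical kinetics. Requiring deficiency one as well excludes no robust behaviour, however weakly the single cycle is driven. The price is a large number of species in (A) and widely separated rate constants in (B).

Two questions remain open. We do not know whether the exactness of (A) can be reached at deficiency one. Also, each connected component of (15), (16) has deficiency zero, so these mechanisms fall outside Feinberg's deficiency one theorem [4], as they must if they are to have several equilibria in one class. It would be interesting to know which attractors are possible under the hypotheses of that theorem.
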